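\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\calclayout
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ipp}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Short proofs for singular $\phi$-Laplacian systems]{Short proofs for potential systems with singular $\phi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$-[\phi(u')]'=\nabla_uF(t,u),\qquad \big(\phi(u')(0),-\phi(u')(T)\big)\in\partial j(u(0),u(T)),$$
where $\phi=\nabla\Phi$ maps a ball homeomorphically onto $\R^N$ and $j$ is convex. Jebelean showed that the critical points of the associated nonsmooth energy are classical solutions. We prove this by one separation argument in $\R^{N+1}$, with no auxiliary problem, fixed point theorem or monotone operator theory. We also give an independent short proof of the existence and uniqueness theorem on which the original argument rests. That proof uses one explicit integral operator and does not need $\phi$ to be a gradient. The existence of minimum energy and saddle-point solutions follows.
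\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 34B15, 47H05, 47J30, 49K05

\noindent Keywords and phrases: Singular $\phi$-Laplacian; Critical point; Lagrange multiplier; Maximal monotone operator; Cayley transform

\section{Introduction}

\noindent This note concerns the system
\begin{equation}\label{sys}
-[\phi(u')]'=\nabla_uF(t,u)\quad\text{in }[0,T],
\end{equation}
together with the boundary condition
\begin{equation}\label{bc}
\big(\phi(u')(0),-\phi(u')(T)\big)\in\partial j(u(0),u(T)).
\end{equation}
Let $B_a\subset\R^N$ be the open Euclidean ball with center $0$ and radius $a\in(0,\infty)$. The hypotheses are those of Jebelean \cite{Je}:
\begin{itemize}
\item[$(H_\Phi)$] $\Phi:\overline B_a\to(-\infty,0]$ is continuous and strictly convex, it is of class $C^1$ in $B_a$, and $\phi=\nabla\Phi$ is a homeomorphism of $B_a$ onto $\R^N$ with $\phi(0)=0$;
\item[$(H_F)$] $F:[0,T]\times\R^N\to\R$ and $\nabla_uF$ are continuous, and $F(\cdot,0)=0$;
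\item[$(H_j)$] $j:\R^N\times\R^N\to(-\infty,+\infty]$ is convex and lower semicontinuous, $j(0)=0$ and $0\in\partial j(0)$.
\end{itemize}
The model case is the relativistic one, $\Phi(y)=-\sqrt{1-|y|^2}$. Suitable indicator functions $j$ give the Dirichlet, Neumann, periodic and antiperiodic conditions. A \textit{solution} is a function $u\in C^1([0,T];\R^N)$ such that $|u'|<a$ everywhere, $\phi(u')$ is of class $C^1$, and \eqref{sys}, \eqref{bc} hold.

\medskip
The central result of \cite{Je}, Theorem 3.2 there, says that every critical point of the energy, in the sense of Szulkin \cite{Sz}, is a solution. All the existence theorems for \eqref{sys}--\eqref{bc} in that paper depend on it. The difficulty is that a critical point is only known to satisfy $|u'|\le a$ almost everywhere, so one cannot simply differentiate the energy.

The usual remedy goes back to Brezis and Mawhin \cite{BM1,BM2} and was brought into Szulkin's framework in \cite{BJM}. One solves an auxiliary problem by topological means and identifies its solution with the critical point by uniqueness. (For the scalar periodic problem, another proof was given by Man\'asevich and Ward \cite{MW}.) For condition \eqref{bc}, the auxiliary result is \cite[Theorem 2.8]{Je}, and its proof is long. It imports the solvability of the nonhomogeneous Dirichlet and Neumann problems from \cite{BeM}, and proves that the Neumann-to-Dirichlet map is continuous. A further fixed point argument shows that the Dirichlet-to-Neumann map is maximal monotone. A coercivity estimate and the sum and surjectivity theorems for maximal monotone operators complete the proof. The auxiliary result is used again in \cite{JS}, and the same scheme is followed in the recent discrete version \cite{GJS}. We know of no shorter published treatment of the general boundary condition.

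\medskip
We replace this scheme by two arguments, neither of which depends on the other. For the central result, we regard $u'$ and $(u(0),u(T))$ as separate unknowns, tied by the $N$ linear constraints $u(T)-u(0)=\int_0^Tu'$. A Lagrange multiplier for these constraints splits the problem in two. One part is a pointwise minimization, which gives regularity, the strict bound $|u'|<a$ and the equation together. The other part is the definition of \eqref{bc}. For the auxiliary result, we put $p=\phi(u')$ and write the boundary condition as an equation, by means of the Cayley transform. It then prescribes $u-p$ at $0$ and $u+p$ at $T$, so the problem can be integrated explicitly into fixed point form.

The ideas behind both arguments are classical. The multiplier is the constant of du Bois-Reymond, and $p$ is the dual arc in Rockafellar's theory of convex problems of Bolza \cite{R1,R2}, which is the closest antecedent of Section \ref{s3}. The passage from monotone graphs to nonexpansive maps is due to Minty \cite{Mi}. Describing boundary conditions by contractions is standard for dissipative operators; see \cite{WW}, and \cite{Tr} for nonlinear boundary relations. The first order system for $(u,p)$ was used for singular $\phi$-Laplacians by Mawhin \cite{Ma}. Our contribution is to combine these ideas into short proofs. No result of \cite{Je}, no solvability result for $\phi$-Laplacians and no duality theorem is used.

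\medskip
Section \ref{s2} treats the auxiliary problem (Theorem \ref{aux}). Section \ref{s3} contains the main theorem and its converse (Theorem \ref{main}); it uses only the notation of Section \ref{s2}. For completeness, Section \ref{s4} deduces the existence of minimizers and saddle points.

\section{Unique solvability of the auxiliary problem}\label{s2}

\noindent We write $\ip{\cdot}{\cdot}$, $|\cdot|$ for the inner product and norm of $\R^N$, and $\ipp{\cdot}{\cdot}$, $\|\cdot\|$ for those of $\R^N\times\R^N$. The spaces $C$, $C^1$, $L^r$, $W^{1,\infty}$ consist of functions from $[0,T]$ to $\R^N$, and $C$ carries the uniform norm $\|\cdot\|_\infty$. Throughout,
$$\psi:=\phi^{-1}:\R^N\to B_a,\qquad b(u):=(u(0),u(T)),\qquad n(p):=(p(0),-p(T)).$$
For $u,p\in C^1$, integration by parts reads
\begin{equation}\label{green}
\ipp{b(u)}{n(p)}=-\int_0^T\big[\ip{u'}{p}+\ip{u}{p'}\big].
\end{equation}

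Given $h\in C$ and a set-valued operator $\gamma$ on $\R^N\times\R^N$, the auxiliary problem is
\begin{equation}\label{P}
-[\phi(u')]'+u=h(t),\qquad n(\phi(u'))\in\gamma(b(u)),
\end{equation}
with solutions understood as in the Introduction. We use two textbook facts.

\smallskip
\noindent\textit{Minty's theorem} (\cite{Mi}, \cite[Proposition 2.2]{Br}). If $\gamma$ is maximal monotone, then $R=(I+\gamma)^{-1}$ is single-valued, everywhere defined and nonexpansive.

\smallskip
\noindent\textit{Schaefer's theorem} \cite{Sc}. Let $M$ be a continuous map of a Banach space into itself which takes bounded sets to relatively compact sets. If the solutions of $x=\lambda M(x)$, $0<\lambda\le1$, form a bounded set, then $M$ has a fixed point.

\begin{theorem}\label{aux}
Let $\phi$ be a monotone homeomorphism of $B_a$ onto $\R^N$, and let $\gamma$ be maximal monotone with $0\in\gamma(0)$. Then \eqref{P} has exactly one solution for each $h\in C$.
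\end{theorem}

\begin{proof}
\textit{Uniqueness.} Let $u_1,u_2$ be solutions, $u=u_1-u_2$ and $p=\phi(u_1')-\phi(u_2')$. Then $p'=u$. The monotonicity of $\gamma$ and $\phi$, together with \eqref{green}, gives
$0\le\ipp{b(u)}{n(p)}\le-\|u\|_{L^2}^2$. Hence $u=0$.

\medskip
\textit{The fixed point operator.} Let $Q=(Q_1,Q_2):=2R-I$, a continuous map of $\R^N\times\R^N$ into itself. Since $\zeta\in\gamma(z)$ means $z=R(z+\zeta)$, we have
\begin{equation}\label{cayley}
\zeta\in\gamma(z)\iff z-\zeta=Q(z+\zeta).
\end{equation}
Every $\xi$ can be written as $z+\zeta$ with $\zeta\in\gamma(z)$, and then $\ipp{z}{\zeta}\ge0$ because $0\in\gamma(0)$. So $\|Q(\xi)\|=\|z-\zeta\|\le\|\xi\|$.

Define $M:C\times C\to C\times C$ by $M(u,p)=(U,P)$, where
\begin{align*}
(U-P)(t)&=Q_1\big(b(u)+n(p)\big)+\int_0^t\big[\psi(p)-u+h\big],\\
(U+P)(t)&=Q_2\big(b(u)+n(p)\big)-\int_t^T\big[\psi(p)+u-h\big].
\end{align*}
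This map is continuous. It takes bounded sets to sets bounded in $C^1\times C^1$, which are relatively compact in $C\times C$. If $(u,p)=\lambda M(u,p)$, then $u,p\in C^1$. Differentiating the two lines, and evaluating them at $t=0$ and $t=T$ respectively, we get
\begin{equation}\label{hom}
u'=\lambda\psi(p),\qquad p'=\lambda(u-h),\qquad b(u)-n(p)=\lambda Q\big(b(u)+n(p)\big).
\end{equation}
For $\lambda=1$, this and \eqref{cayley} say that $|u'|<a$, $\phi(u')=p$ and $u$ solves \eqref{P}. By Schaefer's theorem, it remains to bound the solutions of \eqref{hom} for $0<\lambda\le1$.

\medskip
\textit{The a priori estimate.} For $q\ne0$ and $y=aq/(2|q|)$, monotonicity gives $\ip{q-\phi(y)}{\psi(q)-y}\ge0$. Therefore
$$\ip{\psi(q)}{q}\ge\frac a2|q|-\kappa\quad(q\in\R^N),\qquad\text{where }\kappa:=2a\max_{|y|=a/2}|\phi(y)|.$$
The last equation in \eqref{hom} implies $\|b(u)-n(p)\|\le\|b(u)+n(p)\|$, that is, $\ipp{b(u)}{n(p)}\ge0$. Using \eqref{green} and dividing by $\lambda$, we obtain
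$$0\ge\int_0^T\big[\ip{\psi(p)}{p}+\ip{u}{u-h}\big]\ge\frac a2\|p\|_{L^1}-\kappa T+\frac12\|u\|_{L^2}^2-\frac12\|h\|_{L^2}^2.$$
Thus $u$ and $p$ are bounded in $L^1$, independently of $\lambda$. By \eqref{hom}, so are $u'$ and $p'$. The inequality $\|v\|_\infty\le T^{-1}\|v\|_{L^1}+\|v'\|_{L^1}$ gives the required bound in $C\times C$.
\end{proof}

\begin{remark}{\em
Under $(H_\Phi)$, Theorem \ref{aux} is \cite[Theorem 2.8]{Je}. In that paper the potential $\Phi$ is dispensed with only for $N=1$ (see Remarks 2.4 and 2.9 there). The proof above does not use it in any dimension.}
\end{remark}

\section{The variational principle}\label{s3}

\noindent From now on $(H_\Phi)$, $(H_F)$ and $(H_j)$ are in force. Let $D(j)=\{j<+\infty\}$ and
$$\K:=\{v\in W^{1,\infty}:\|v'\|_{L^\infty}\le a\},\qquad \D:=\{v\in\K:b(v)\in D(j)\}.$$
For $v\in C$, put $J(v)=j(b(v))$, and let $\Psi(v)=\int_0^T[\Phi(v')-\Phi(0)]$ if $v\in\K$ and $\Psi(v)=+\infty$ otherwise. The \textit{energy} is
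$$\E(v):=\Psi(v)+J(v)-\int_0^TF(t,v)\,dt\qquad(v\in C).$$
It is finite exactly on $\D$. As in \cite{Sz,Je}, a \textit{critical point} of $\E$ is a function $u\in\D$ such that
\begin{equation}\label{crit}
(\Psi+J)(v)-(\Psi+J)(u)-\int_0^T\ip{\nabla_uF(t,u)}{v-u}\,dt\ge0\quad\text{for all }v\in\D.
\end{equation}

The only tool we need is the separation theorem in the following form: a nonempty convex subset of $\R^{N+1}$ which does not contain the origin lies in a closed half-space whose boundary passes through the origin \cite[Theorem 11.3]{R0}.

\begin{theorem}\label{main}
A function $u$ is a critical point of $\E$ if and only if it is a solution of \eqref{sys}--\eqref{bc}.
\end{theorem}

\begin{proof}
Critical points and solutions both belong to $\D$. So fix $u\in\D$ and set $G(t):=\int_0^t\nabla_uF(s,u(s))\,ds$. Let $W$ be the set of measurable functions $w:[0,T]\to\overline B_a$. For $\xi=(w,x,y)$ in the convex set $X:=W\times D(j)$, define
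$$L(\xi):=\int_0^T\big[\Phi(w)+\ip{G}{w}\big]+j(x,y)-\ip{G(T)}{y},\qquad d(\xi):=y-x-\int_0^Tw.$$
Then $L$ is finite and convex, and $d$ is linear. The zeros of $d$ in $X$ are exactly the triples $\xi_v:=(v',v(0),v(T))$ with $v\in\D$. After an integration by parts, \eqref{crit} becomes
\begin{equation}\label{constr}
L(\xi)\ge L(\xi_u)\quad\text{for all }\xi\in X\text{ with }d(\xi)=0.
\end{equation}

\textit{The multiplier.} Let $u$ be a critical point. By \eqref{constr}, the convex set
$$S:=\big\{(d(\xi),r)\in\R^N\times\R:\ \xi\in X,\ r>L(\xi)-L(\xi_u)\big\}$$
does not contain the origin. Hence there is $(c,\mu)\ne(0,0)$ such that $\ip{c}{d(\xi)}+\mu r\ge0$ on $S$. Letting $r\to+\infty$ shows that $\mu\ge0$. If $\mu=0$, then $c\neq0$, and the triple $\xi=(ac/|c|,0,0)\in X$ gives $-Ta|c|\ge0$, which is false. So we may take $\mu=1$. It follows that $\xi_u$ minimizes $L+\ip{c}{d}$ on the whole of $X$.

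\medskip
\textit{The splitting.} With $p:=c-G\in C^1$, we have
\begin{equation}\label{split}
L(\xi)+\ip{c}{d(\xi)}=\int_0^T\big[\Phi(w)-\ip{p}{w}\big]+\Big[j(x,y)-\ipp{n(p)}{(x,y)}\Big].
\end{equation}
The variables $w$ and $(x,y)$ are now independent. So $u'$ minimizes the integral on $W$, and $b(u)$ minimizes the second term on $D(j)$. The latter statement is the definition of
\begin{equation}\label{trans}
n(p)\in\partial j(b(u)).
\end{equation}
For each $t$, the function $\eta\mapsto\Phi(\eta)-\ip{p(t)}{\eta}$ is strictly convex on $\overline B_a$, and its gradient vanishes at the interior point $\psi(p(t))$. That point is therefore its only minimizer. Since $\psi(p)\in W$, we conclude that $u'=\psi(p)$ almost everywhere. But $u$ is Lipschitz and $\psi(p)$ is continuous with values in $B_a$. Hence $u\in C^1$, $|u'|<a$ everywhere, and $\phi(u')=p\in C^1$. Now $p'=-\nabla_uF(t,u)$ is \eqref{sys}, and \eqref{trans} is \eqref{bc}.

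\medskip
\textit{The converse.} If $u$ is a solution, then $p:=\phi(u')$ equals $c-G$ with $c=p(0)$. Both terms in \eqref{split} are then minimal at $\xi_u$, and \eqref{constr} follows.
\end{proof}

\begin{remark}{\em
The ``only if'' part is \cite[Theorem 3.2]{Je}, under the same hypotheses. Of $(H_j)$, the proof uses only that $j$ is convex and finite at the origin.}
\end{remark}

\section{Minimizers and saddle points}\label{s4}

\noindent We now recover the existence results of \cite[Section 4]{Je}. Once Theorem \ref{main} is available, the arguments are essentially those of that paper.

\medskip
The last term of $\E$ is of class $C^1$ on $C$, and $\Psi+J$ is proper and convex. It is also lower semicontinuous. For $J$ this is clear. If $v_k\in\K$ and $v_k\to v$ in $C$, then $v\in\K$ and $v_k'\to v'$ weakly in $L^2$. The functional $w\mapsto\int_0^T\Phi(w)$ is convex and continuous on the closed convex set $W\subset L^2$, hence weakly lower semicontinuous, which proves the claim for $\Psi$. Note also that $\Psi$ is bounded on $\K$, that $J\ge0$, and that $\E(0)=0$.

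Write $\overline v=T^{-1}\int_0^Tv$. For $v\in\K$ we have
\begin{equation}\label{osc}
\|v-\overline v\|_\infty\le Ta,\qquad
\Big|\int_0^T\big[F(t,v)-F(t,\overline v)\big]dt\Big|\le T^2a\,\sup|\nabla_uF|.
\end{equation}
By the Arzel\`a--Ascoli theorem, $\K_\delta:=\{v\in\K:|\overline v|\le\delta\}$ is compact in $C$ for every $\delta\geq0$. Finally, let $\Delta=\{(x,x):x\in\R^N\}$ and
$$\lambda_1:=\inf\big\{\|v'\|_{L^2}^2/\|v\|_{L^2}^2:\ v\in\D\setminus\{0\}\big\}.$$

\begin{theorem}\label{min}
If $\inf_{\K_\delta}\E=\inf_C\E$ for some $\delta>0$, then $\E$ attains its infimum at a solution of \eqref{sys}--\eqref{bc} lying in $\K_\delta$. Such a $\delta$ exists in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda_1>0$; then, moreover, $\|v\|_\infty\le a(\lambda_1^{-1/2}+T)$ on $\D$, and $\D$ is relatively compact in $C$;
\item[(ii)] the closure of $\{\alpha z:\alpha\ge0,\ z\in D(j)\}$ meets $\Delta$ only at $0$, or one of the two projections of $D(j)$ on $\R^N$ is bounded;
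\item[(iii)] $j$ is invariant under translations by $\Delta$, and $F(t,x)=F_0(t,x)+\ip{h(t)}{x}$, where $F_0$ is periodic in each $x_i$ with a period $\omega_i>0$, and $h\in C$ has $\overline h=0$;
\item[(iv)] $\nabla_uF$ is bounded and $\int_0^TF(t,x)\,dt\to-\infty$ as $|x|\to\infty$;
\item[(v)] $\limsup_{|x|\to\infty}F(t,x)<\min\Phi-\Phi(0)$, uniformly in $t$.
\end{itemize}
\end{theorem}

\begin{proof}
The lower semicontinuous functional $\E$ attains its minimum on the compact set $\K_\delta$ at some $u$, and $u\in\D$ because $\E(u)\le\E(0)=0$. By assumption, $u$ is a global minimizer. In the inequality $\E(u+s(v-u))\ge\E(u)$, use the convexity of $\Psi+J$, divide by $s$ and let $s\downarrow0$. This gives \eqref{crit}, and Theorem \ref{main} applies.

In case (i), every $v\in\D$ satisfies $|\overline v|\le T^{-1/2}\|v\|_{L^2}\le a\lambda_1^{-1/2}$, and all the assertions follow from \eqref{osc}. In case (ii), the means are again bounded on $\D$. Indeed, if $v_k\in\D$ and $|\overline v_k|\to\infty$, then by \eqref{osc} a subsequence of $b(v_k)/|\overline v_k|$ tends to some $(e,e)$ with $|e|=1$, which contradicts either hypothesis. In case (iii), $\E$ is unchanged when $\omega_i$ is added to the $i$th component of $v$, so the mean may be taken in $\prod_i[0,\omega_i]$. In cases (iv) and (v), \eqref{osc} and the bound $\Psi+J\ge T(\min\Phi-\Phi(0))$ give $\E(v)>0=\E(0)$ whenever $|\overline v|$ is large.
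\end{proof}

For the last result we use Szulkin's saddle point theorem \cite[Theorem 3.5]{Sz}. Let $I$ be the sum of a $C^1$ functional and a proper, convex, lower semicontinuous one on a Banach space $X_1\oplus X_2$, with $\dim X_1<\infty$. Suppose that $I$ satisfies the Palais--Smale condition, and that its supremum on some sphere of $X_1$ centered at $0$ is smaller than its infimum on $X_2$. Then $I$ has a critical point. The Palais--Smale condition holds, in particular, if every sequence along which $I$ is bounded has a convergent subsequence. (This is so for $\E$ in case (i) above.)

\begin{theorem}\label{saddle}
Let $j$ vanish on $\Delta$ and be bounded on $D(j)$. Assume one of the following:
\begin{itemize}
\item[(i)] $\nabla_uF$ is bounded and $\int_0^TF(t,x)\,dt\to+\infty$ as $|x|\to\infty$;
\item[(ii)] $F(t,x)\to+\infty$ as $|x|\to\infty$, uniformly in $t$.
\end{itemize}
Then \eqref{sys}--\eqref{bc} has a solution.
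\end{theorem}

\begin{proof}
The functional $\Psi+J$ is bounded on $\D$. So in both cases \eqref{osc} shows that $\E(v)\to-\infty$ as $|\overline v|\to\infty$ with $v\in\D$. A sequence with bounded energy therefore lies in some compact set $\K_\delta$, and the Palais--Smale condition holds. Let $X_1\subset C$ consist of the constants and $X_2\subset C$ of the functions with zero mean. Since $X_1\subset\D$, the energy tends to $-\infty$ at infinity in $X_1$. It is bounded below on $X_2$, because $X_2\cap\D$ is contained in the compact set $\K_0$. Hence $\E$ has a critical point, which is a solution by Theorem \ref{main}.
\end{proof}

\end{document}
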